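\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\rc}{\operatorname{rc}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\unit}{\mathbf{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The relaxation complexity of paths in an acyclic digraph\\ is logarithmic in their number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    The relaxation complexity $\rc(X)$ of a set $X \subseteq \Z^d$ is the number of inequalities that an integer program without auxiliary variables needs in order to describe $X$.
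    Averkov, Keil, and Weltge (2026) proved that it is logarithmic for the vertices of the standard simplex.
    We show that $\rc(X) = \Theta(\log |X|)$ holds whenever $X$ is the set of $s$--$t$ paths of an acyclic digraph, with constants that do not depend on the digraph.
    For the set $X$ of ideals of an arbitrary finite poset, we prove $\rc(X) = O(\log |X| \cdot \log\log |X|)$.
    The lower bound $\rc(X) \ge \log_3 |X|$ is shown for every set of $0/1$ points.
    Thus, the relaxation complexity is determined up to a constant factor for the vertices of all acyclic unit flow polytopes, and up to a doubly logarithmic factor for the vertices of all order polytopes.
\end{abstract}

\section{Introduction}

A \emph{relaxation} of a set $X \subseteq \Z^d$ is a polyhedron whose integer points are exactly the points of $X$.
Following Kaibel and Weltge~\cite{KW}, the least number of facets of such a polyhedron is called the \emph{relaxation complexity} of $X$ and is denoted by $\rc(X)$.
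In other words, $\rc(X)$ counts the inequalities in a smallest integer programming formulation of $X$ in its natural variables, where equations are free and coefficients may be arbitrary real numbers.
Kaibel and Weltge showed that this number is exponential for Hamiltonian cycles and spanning trees.
The analogous question of separating $X$ from the other points of $\{0,1\}^d$ goes back to Jeroslow~\cite{Jeroslow}.

Much less is known about problems that do have small formulations.
A rational relaxation of a finite set $X$ with at least two points is bounded, and so it has at least $\dim(X) + 1$ facets.
For the cube this bound cannot be beaten, as $\rc(\{0,1\}^d) = d+1$~\cite{KW}.
Further exact values were obtained by Averkov, Hojny, and Schymura~\cite{AHS}.
In general, however, irrational coefficients help.
This was discovered by Aprile, Averkov, Di Summa, and Hojny~\cite{AADH}, who proved $\rc(\Delta_d) = O(d/\sqrt{\log d})$ for the set $\Delta_d = \{\zero, \unit_1, \dots, \unit_d\}$.
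Recently, Averkov, Keil, and Weltge~\cite{AKW} improved this to $O(\log d)$.
Their bound has the right order, since Averkov and Schymura~\cite{AS} had shown that $\rc(X) = \Omega(\log \dim(X))$ for every finite set $X$.

These results raise the question of how many inequalities the classical formulations of combinatorial optimization really need, given that the dimension is no longer a lower bound.
The construction in~\cite{AKW} repeatedly splits the simplex into two identical and affinely independent halves, a structure that most sets of feasible solutions do not have.

In this paper, we study this question for two basic classes of formulations.
The first one is the shortest path problem in an acyclic digraph, which is the standard polyhedral model of sequential dynamic programs.
It turns out that neither the size nor the shape of the digraph matters, but only the number of feasible solutions.

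\begin{theorem}
    \label{thmPaths}
    Let $X$ be the set of incidence vectors of the $s$--$t$ paths in an acyclic digraph, possibly with parallel arcs, and let $N = |X| \ge 2$. Then
    \[
        \log_3 N \le \rc(X) \le 18 \log_2 N + 1.
    \]
\end{theorem}

For two nodes joined by $d+1$ parallel arcs, this gives $\rc(\Delta_d) = \Theta(\log d)$, and a series of pairs of parallel arcs gives the cube.
For the complete acyclic digraph on $n$ nodes we obtain $\rc(X) = \Theta(n)$, while rational relaxations need $\Omega(n^2)$ facets.
For $\ell \ge 2$ layers of $w \ge 2$ nodes between $s$ and $t$, with all arcs between consecutive layers, the two quantities are $\Theta(\ell \log w)$ and $\Omega(\ell w^2)$.

The second class is given by precedence constraints.
An \emph{ideal} of a finite poset $P$ is a downward closed subset.
We denote the set of incidence vectors of the ideals by
\[
    X_P = \{x \in \{0,1\}^P : x_p \ge x_q \text{ for all } p < q\}.
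\]
These are the feasible solutions of the closure problem and, up to reversing the order, the vertices of the order polytope~\cite{Stanley}.

\begin{theorem}
    \label{thmIdeals}
    Let $P$ be a non-empty finite poset with $N$ ideals. Then
    \[
        \log_3 N \le \rc(X_P) \le 5 \log_2 N \cdot (\ln \log_2 N + 6).
    \]
\end{theorem}

The lower bound in both theorems holds for every set of $0/1$ points, see Lemma~\ref{lemLower}.
As a further consequence, the perfect matchings of complete and of complete bipartite graphs have relaxation complexity $\Theta(n \log n)$.
In Section~\ref{secRemarks} we also show that Theorem~\ref{thmPaths} fails for capacitated flows of value two, and that $\Delta_d$ can be described by a linear matrix inequality of size $O(\sqrt{\log d})$.

\section{Construction}

Both constructions use irrational numbers only through the following lemma, which expresses a disjunction of two systems of equations by four inequalities.
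It isolates the idea behind the relaxation of free joins in~\cite{AKW}.

\begin{lemma}
    \label{lemDisjunction}
    Let $X \subseteq \Z^d$ be finite, and let $f_1, \dots, f_m$ be affine functions with integer coefficients that are non-negative on $X$ and whose sum is at most $1$ on $X$.
    Let $J_0, J_1$ be a partition of $\{1,\dots,m\}$ into two possibly empty sets.
    Then there are four linear inequalities, valid for $X$, such that each of their integer solutions $x$ satisfies $f_i(x) = 0$ for all $i \in J_0$ or $f_i(x) = 0$ for all $i \in J_1$.
\end{lemma}
\begin{proof}
    Pick reals $\alpha_1, \dots, \alpha_m$ with no non-trivial rational linear relation.
    Set $h = \sum_{i \in J_0} f_i$ and $g_b = \sum_{i \in J_b} \alpha_i f_i$ for $b \in \{0,1\}$.
    With $M > 0$ an upper bound for $|g_0|$ and $|g_1|$ on $X$, consider the inequalities
    \[
        |g_0(x)| \le M h(x), \qquad |g_1(x)| \le M (1 - h(x)).
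    \]
    For $x \in X$, we either have $h(x) = 0$ and $g_0(x) = 0$, or $h(x) = 1$ and $g_1(x) = 0$.
    Hence, the inequalities are valid for $X$.
    Conversely, an integer solution $x$ has $b := h(x) \in \{0,1\}$ and therefore $g_b(x) = 0$.
    As the numbers $f_i(x)$ are integers, the choice of the $\alpha_i$ yields $f_i(x) = 0$ for all $i \in J_b$.
\end{proof}

\subsection{Paths}

Let $D = (V,A)$ be an acyclic digraph with $N \ge 2$ paths from $s$ to $t$, let $X \subseteq \{0,1\}^A$ be the set of their incidence vectors, and set $L = \lfloor \log_2 N \rfloor \ge 1$.
Since unused arcs can be fixed to zero by equations, we may assume that every node and every arc lies on an $s$--$t$ path.
Recall that $X$ is the set of non-negative integer solutions of the flow equations
\begin{equation}
    \label{eqFlow}
    \sum_{a \text{ leaves } v} x_a - \sum_{a \text{ enters } v} x_a =
    \begin{cases}
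        1 & \text{if } v = s, \\
        -1 & \text{if } v = t, \\
        0 & \text{otherwise.}
    \end{cases}
\end{equation}
Our task is to replace the non-negativity constraints by $O(L)$ inequalities.
To this end, we let every path write a record of its decisions on a tape with $4L$ positions, and we apply Lemma~\ref{lemDisjunction} once per position.
The record has to depend linearly on the path, so an arc must write the same letters at the same positions no matter how it was reached.

We achieve this with the symmetric centroid decomposition of Ganardi, Je\.z, and Lohrey~\cite{GJL}.
For $v \in V$, let $n^-(v)$ and $n^+(v)$ be the numbers of $s$--$v$ paths and of $v$--$t$ paths, where $n^-(s) = n^+(t) = 1$.
Define $\lambda^\pm(v) = \lfloor \log_2 n^\pm(v) \rfloor$ and call
\[
    \pi(v) = \lambda^-(v) - \lambda^+(v)
\]
the \emph{level} of $v$.
Along an arc, $\lambda^-$ does not decrease and $\lambda^+$ does not increase.
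Hence, the level does not decrease, and it ranges from $\pi(s) = -L$ to $\pi(t) = L$.
An arc is \emph{heavy} if its ends have the same level, in which case they agree in both $\lambda^-$ and $\lambda^+$.
All other arcs are \emph{light}.

Two heavy arcs leaving a node $u$ would give $n^+(u) \ge 2 \cdot 2^{\lambda^+(u)}$, which is impossible.
By symmetry, no two heavy arcs enter the same node.
Thus, the heavy arcs partition $V$ into directed paths, some of which may be single nodes.
We call them \emph{segments}.
All nodes of a segment have the same level, and every light arc leads to a segment of higher level.

\begin{lemma}
    \label{lemCode}
    Every light arc $a = (u,v)$ can be assigned a binary word $c_a$ of length at most $2(\pi(v) - \pi(u))$ such that, for any two distinct light arcs leaving the same segment, neither word is a prefix of the other.
\end{lemma}
\begin{proof}
    Fix a segment with first node $r$, and let $B$ be the set of light arcs leaving it.
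    For $a = (u,v) \in B$, exactly $n^+(v)$ of the $r$--$t$ paths have $a$ as their first light arc.
    Therefore,
    \[
        \sum_{a = (u,v) \in B} 2^{\lambda^+(v)} \le n^+(r) < 2^{\lambda^+(r) + 1}.
    \]
    This means that the positive integers $\ell_a = \lambda^+(r) - \lambda^+(v) + 1$ satisfy Kraft's inequality $\sum_{a \in B} 2^{-\ell_a} \le 1$.
    Hence, there is a prefix-free binary code with these word lengths (see, e.g., \cite[Thm.~5.2.1]{CT}).
    Finally, $\lambda^+(r) = \lambda^+(u)$ and $\pi(v) - \pi(u) \ge 1$ give $\ell_a \le \pi(v) - \pi(u) + 1 \le 2(\pi(v) - \pi(u))$.
\end{proof}

\begin{lemma}
    \label{lemPaths}
    The set $X$ has a relaxation with at most $18L + 1$ facets.
\end{lemma}
\begin{proof}
    For a light arc $a = (u,v)$, place the letters of $c_a$ at the consecutive positions $2\pi(u) + 1, 2\pi(u) + 2, \dots$.
    By Lemma~\ref{lemCode}, these positions lie in the interval $(2\pi(u), 2\pi(v)]$.
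    For an integer $j \in (-2L, 2L]$ and $b \in \{0,1\}$, let $A_{j,b}$ be the set of light arcs that have the letter $b$ at position $j$.
    The intervals of the light arcs on an $s$--$t$ path are pairwise disjoint, so the path contains at most one arc of $A_{j,0} \cup A_{j,1}$.
    Thus, for each of the $4L$ values of $j$, Lemma~\ref{lemDisjunction} provides four valid inequalities whose integer solutions satisfy
    \begin{equation}
        \label{eqLetter}
        x_a = 0 \text{ for all } a \in A_{j,0} \quad \text{or} \quad x_a = 0 \text{ for all } a \in A_{j,1}.
    \end{equation}
    Let $R$ be the polyhedron defined by these $16L$ inequalities, the equations~\eqref{eqFlow}, and the $2L+1$ inequalities
    \begin{equation}
        \label{eqLevel}
        \sum_{a \text{ heavy of level } k} x_a \ge 0 \qquad \text{for } k = -L, \dots, L.
    \end{equation}
    We have $X \subseteq R$, and it remains to show that every $x \in R \cap \Z^A$ is non-negative.

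    First, each segment is left by at most one light arc $a$ with $x_a \ne 0$.
    Indeed, the words of two such arcs would start at the same position, and neither would be a prefix of the other.
    They would then have different letters at some position $j$, contradicting~\eqref{eqLetter}.

    Next, contract every segment to a node.
    The resulting digraph $D'$ is acyclic, and its arcs are the light arcs.
    The restriction of $x$ to these arcs satisfies the flow equations in $D'$, where the source and the sink are the segments of $s$ and $t$.
    The sink has the highest level and hence no outgoing arc.
    At every other node of $D'$, at most one outgoing arc has a non-zero value, and this value is the total inflow, increased by $1$ at the source.
    By induction on the level, $x$ is non-negative on all light arcs.
    Consequently, its restriction is the incidence vector of a path $W$ from the source to the sink of $D'$.

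    Finally, consider the heavy arcs.
    If a segment is not on $W$, then it contains neither $s$ nor $t$, and $x$ vanishes on all light arcs incident with it.
    By~\eqref{eqFlow}, $x$ vanishes on its heavy arcs as well.
    If a segment is on $W$, then one unit of flow enters it at some node $u$ and leaves it at some node $v$, where $u = s$ for the first segment and $v = t$ for the last one.
    By~\eqref{eqFlow}, $x$ is zero on all of its arcs except for those between $u$ and $v$.
    On these arcs, $x$ equals $1$ if $u$ precedes $v$, and $-1$ if $v$ precedes $u$.
    The second case violates~\eqref{eqLevel}, because $W$ contains no other segment of the same level.
    Hence, $x \ge \zero$.
\end{proof}

This gives the upper bound in Theorem~\ref{thmPaths}.

\subsection{Ideals}

Let $w(Q)$ denote the \emph{width} of a finite poset $Q$, that is, the size of a largest antichain.
By Dilworth's theorem~\cite{Dilworth}, $Q$ can be partitioned into $w(Q)$ chains.
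Take such a partition and, separately for each chain $c_1 < \dots < c_m$, delete either all $c_j$ with $j$ odd or all $c_j$ with $j$ even.
We call the induced poset on the remaining elements a \emph{halving} of $Q$.
For the empty poset, both the width and the relaxation complexity of $X_Q$ are $0$.

\begin{lemma}
    \label{lemHalving}
    If $Q'$ is a halving of $Q$, then $\rc(X_Q) \le \rc(X_{Q'}) + 5 w(Q)$.
\end{lemma}
\begin{proof}
    Every ideal of $Q$ intersects $Q'$ in an ideal of $Q'$.
    We may thus require that the restriction of $x \in \R^Q$ to $Q'$ lies in a smallest relaxation of $X_{Q'}$.
    For each chain $c_1 < \dots < c_m$ of the partition, we add five inequalities.
    Write $y_0 = 1$, $y_{m+1} = 0$, and $y_j = x_{c_j}$ for $1 \le j \le m$.
    The functions $f_j = y_{j-1} - y_j$ with $1 \le j \le m+1$ are non-negative on $X_Q$ and sum to $1$.
    We take the four inequalities from Lemma~\ref{lemDisjunction} for the partition into odd and even indices.
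    With $n = |Q|$, the fifth inequality is
    \begin{equation}
        \label{eqPrecedence}
        \sum_{j=1}^m (2n)^{-j} g_j(x) \ge 0, \qquad \text{where } g_j(x) = \sum_{p \in Q \,:\, p < c_j} (x_p - x_{c_j}).
    \end{equation}
    All of these constraints are valid for $X_Q$.

    Let $x \in \Z^Q$ satisfy them, and fix a chain of the partition.
    Since $x$ restricts to a point of $X_{Q'}$, the values $y_j$ of the surviving elements, together with $y_0$ and $y_{m+1}$, form a non-increasing $0/1$ sequence.
    If $c_j$ was deleted, then $y_{j-1}$ and $y_{j+1}$ belong to this sequence.
    Moreover, $f_j(x) = 0$ or $f_{j+1}(x) = 0$, so $y_j$ equals one of them.
    It follows that $x \in \{0,1\}^Q$ and that $x$ is non-increasing along each chain of the partition.

    Suppose that $x \notin X_Q$.
    Then some chain of the partition has an element $c_j$ such that $x_{c_j} = 1$ and $x_p = 0$ for some $p < c_j$.
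    Choose $j$ minimal for this chain.
    We have $g_j(x) \le -1$.
    For $i < j$, we have $x_{c_i} = 1$, and the minimality of $j$ gives $g_i(x) = 0$.
    For $i > j$, we have $g_i(x) \le n - 1$.
    Hence, the left-hand side of~\eqref{eqPrecedence} is at most $(2n)^{-j} \bigl(-1 + \frac{n-1}{2n-1}\bigr) < 0$, a contradiction.
\end{proof}

A poset $P$ with $N$ ideals has exactly $N$ antichains, as an ideal corresponds to the set of its maximal elements.
In particular, $w(P) \le \log_2 N$ and $|P| \le N$, and so Lemma~\ref{lemHalving} already yields $\rc(X_P) = O(\log^2 N)$.
To do better, we choose the halvings at random, in the spirit of the sampling technique of Clarkson and Shor~\cite{CS}.
The point is that large antichains are unlikely to survive, so that the width drops quickly.

\begin{lemma}
    \label{lemSequence}
    Let $P$ be a non-empty poset with $N$ ideals and let $H = \log_2 N$.
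    Then there are posets $P = Q_0, Q_1, \dots, Q_r = \emptyset$, each a halving of the previous one, such that $\sum_{i=0}^r w(Q_i) \le H (\ln H + 6)$.
\end{lemma}
\begin{proof}
    Given $Q_i$, partition it into $w(Q_i)$ chains and obtain $Q_{i+1}$ by choosing the deleted parity in each chain with an independent fair coin.
    An antichain $B \subseteq Q_i$ meets each chain at most once, so conditioned on all previous choices it is contained in $Q_{i+1}$ with probability $2^{-|B|}$.
    Hence, a fixed antichain $B$ of $P$ is contained in $Q_i$ with probability $2^{-i|B|}$.
    A union bound over the $2^H$ antichains gives, for $i \ge 1$,
    \[
        \mathbb{E}[w(Q_i)] = \sum_{k \ge 1} \Pr[w(Q_i) \ge k] \le \sum_{k \ge 1} \min\{1, 2^{H - ik}\} \le \frac{H}{i} + 2.
    \]
    For $i > H$, we use $\mathbb{E}[w(Q_i)] \le \mathbb{E}[|Q_i|] \le 2^{H-i}$ instead.
    Together with $w(Q_0) \le H$ and $H \ge 1$, we obtain
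    \[
        \mathbb{E}\Bigl[\sum_{i \ge 0} w(Q_i)\Bigr] \le H + \sum_{1 \le i \le H} \Bigl(\frac{H}{i} + 2\Bigr) + \sum_{i > H} 2^{H-i} \le H + H(\ln H + 1) + 2H + 2 \le H(\ln H + 6).
    \]
    For some outcome of the coins, the sum does not exceed this bound.
    In this outcome, only finitely many $Q_i$ are non-empty.
\end{proof}

Applying Lemma~\ref{lemHalving} along the sequence from Lemma~\ref{lemSequence} gives the upper bound in Theorem~\ref{thmIdeals}.

\section{Lower bound}

As in the work of Averkov and Schymura~\cite{AS}, we group the points of $X$ according to the inequalities that are tight at them.
We use the following fact~\cite[Lem.~4]{Averkov}: if an unbounded full-dimensional polyhedron in $\R^m$ has an integer point in its interior, then it contains infinitely many integer points.

\begin{lemma}
    \label{lemLower}
    Every non-empty set $X \subseteq \{0,1\}^d$ satisfies $\rc(X) \ge \log_3 |X|$.
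\end{lemma}
\begin{proof}
    Let $R$ be a relaxation of $X$ with $k$ facets, given within its affine hull by $f_1(x), \dots, f_k(x) \ge 0$.
    For $S \subseteq \{1,\dots,k\}$, let $X_S$ be the set of $x \in X$ with $\{i : f_i(x) > 0\} = S$.
    Suppose that $X_S \ne \emptyset$, and let $U = \aff(X_S)$ have dimension $m$.
    The functions $f_i$ with $i \notin S$ vanish on $U$, and hence
    \[
        R \cap U = \{x \in U : f_i(x) \ge 0 \text{ for all } i \in S\}.
    \]
    The points of $X_S$ lie in the interior of this polyhedron relative to $U$.
    Since $U$ is spanned by integer points, we can affinely identify $U$ with $\R^m$ in such a way that $U \cap \Z^d$ becomes $\Z^m$.
    By the fact above, $R \cap U$ is bounded, which implies $m \le |S|$.
    Some $m$ coordinates determine a point of $U$, so $U$ contains at most $2^m$ points of $\{0,1\}^d$.
    We conclude that $|X| \le \sum_S 2^{|S|} = 3^k$.
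\end{proof}

This completes the proofs of Theorems~\ref{thmPaths} and~\ref{thmIdeals}.

\section{Remarks}
\label{secRemarks}

\subsection{Other network problems}

Lemma~\ref{lemLower} is also tight up to a constant factor for the perfect matchings of $K_{n,n}$ and of $K_{2n}$.
In both cases there are $2^{\Theta(n \log n)}$ of them.
An integer vector is a perfect matching if and only if its restriction to the edges at each node is a standard unit vector, which takes $O(\log n)$ inequalities per node by~\cite{AKW}.
Thus, the relaxation complexity is $\Theta(n \log n)$, while the dimension is $\Theta(n^2)$.

On the other hand, Theorem~\ref{thmPaths} does not extend to all totally unimodular systems.
The integer flows of value two on $d \ge 3$ parallel arcs of capacity one form the set $X = \{\unit_i + \unit_j : i \ne j\}$.
The points $2\unit_1, \dots, 2\unit_d$ lie in $\aff(X) \setminus X$, and the midpoint of any two of them lies in $X$.
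They form a hiding set in the sense of~\cite{KW}: no valid inequality cuts off two of them.
Hence, $\rc(X) \ge d > \sqrt{|X|}$.

\subsection{Remaining gaps}

We were not able to remove the factor $\log\log N$ from Theorem~\ref{thmIdeals}, and we conjecture that $\rc(X_P) = \Theta(\log N)$.
This would be a polyhedral counterpart of the theorem of Linial and Saks~\cite{LS} that an unknown ideal can be identified with $O(\log N)$ membership queries.
Their strategy does not directly give a relaxation, because its queries depend on earlier answers, whereas one system of inequalities has to serve all ideals.
Our results also leave open the value of $\limsup_{d \to \infty} \rc(\Delta_d)/\log_2 d$, which was asked for in~\cite{AKW}.

\subsection{Semidefinite relaxations}

A system of $k$ linear inequalities is a diagonal linear matrix inequality of size $k$.
With general symmetric matrices, one can get below the logarithmic lower bound.
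Let $\sigma(d)$ be the least $k$ for which there are real symmetric $k \times k$ matrices $M_0, \dots, M_d$ with $\Delta_d = \{x \in \Z^d : M_0 + \sum_{i=1}^d x_i M_i \succeq 0\}$.

\begin{proposition}
    The size $\sigma(d)$ is at most $2 \bigl\lceil \sqrt{\log_2 (d+1)} \bigr\rceil + 1$ and at least $\Omega\bigl(\sqrt{\log d / \log\log d}\bigr)$.
\end{proposition}
\begin{proof}
    Let $m = \bigl\lceil \sqrt{\log_2 (d+1)} \bigr\rceil$.
    Choose distinct matrices $Z_0, \dots, Z_d \in \{-1,1\}^{m \times m}$ and vectors $u_0, \dots, u_d \in \R^m$ whose $m(d+1)$ entries are linearly independent over $\Q$.
    With $B_i = (I_m \mid Z_i \mid u_i) \in \R^{m \times (2m+1)}$ and $x_0 = 1 - x_1 - \dots - x_d$, define
    \[
        M(x) = \sum_{i=0}^d x_i B_i^\top B_i.
    \]
    This matrix is positive semidefinite for $x \in \Delta_d$.
    Conversely, let $x \in \Z^d$ satisfy $M(x) \succeq 0$.
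    All entries of $Z = \sum_{i=0}^d x_i Z_i$ are odd.
    For $1 \le j \le m$, the vector $v = (-Z\unit_j, \unit_j, 0)$ satisfies $B_i v = (Z_i - Z)\unit_j$, and so
    \[
        v^\top M(x) v = \sum_{i=0}^d x_i \|(Z_i - Z)\unit_j\|^2 = m - \|Z\unit_j\|^2 \le 0.
    \]
    Thus, $M(x) v = \zero$.
    The last entry of this equation reads $\sum_{i=0}^d x_i u_i^\top (Z_i - Z)\unit_j = 0$.
    As this holds for all $j$, the choice of the $u_i$ gives $x_i (Z_i - Z) = 0$ for all $i$.
    Hence, only one of $x_0, \dots, x_d$ is non-zero, which means $x \in \Delta_d$.

    For the lower bound, let $F(r)$ be the supremum of $d+1$ over all $d$ such that $\Delta_d = \varphi^{-1}(K) \cap \Z^d$ for some linear map $\varphi : \R^d \to \R^r$ and some convex set $K$.
    We have $F(0) = 1$, and we claim that $F(r) \le O(r^2) \cdot F(r-1)$.
    To see this, we may assume that $\varphi$ is surjective and that $K = \conv(\varphi(\Delta_d))$, which is then full-dimensional.
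    The map $\varphi$ is injective on $\Z^d$, since $\Delta_d$ is finite.
    The closure of the group $\varphi(\Z^d)$ has the form $U \oplus \Lambda$, where $U$ is a linear subspace and $\Lambda$ is a lattice spanning a complement of $U$.
    If $U = \{\zero\}$, then $d = r$.

    Otherwise, every point of $U \oplus \Lambda$ is an accumulation point of $\varphi(\Z^d)$, and so none of them lies in the interior of $K$.
    Hence, $U \ne \R^r$, and the projection of $K$ along $U$ has no point of $\Lambda$ in its interior.
    By the flatness theorem~\cite{KL}, such a convex body has lattice width $O(r^2)$.
    Therefore, $\varphi(\Delta_d)$ is covered by $O(r^2)$ hyperplanes of $\R^r$.
    The points of $\Delta_d$ that are mapped into one hyperplane form a standard simplex in the lattice of their affine hull, so there are at most $F(r-1)$ of them.
    This proves the claim.
    We obtain $\log(d+1) = O(r \log r)$ for $r = \sigma(d)^2$, which yields the lower bound.
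\end{proof}

\end{document}
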